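\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{On the Maximum Length of MDS Symbol-Pair Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symbol-pair codes protect data that are read as overlapping pairs of symbols, and those meeting the Singleton-type bound are called maximum distance separable (MDS). The maximum length of a linear MDS symbol-pair code over $\F_q$ is known for pair-distance $5$. For pair-distance $6$, the known constructions have length $O(q^2)$. We show that the true exponent over prime fields is $11/4$: every such code has length $n\le 4q^{11/4}$, and every length $6\le n\le q^{11/4-o(1)}$ occurs when $q$ is a prime, or more generally when $q=p^m$ with $\log m=o(\log p)$. Over arbitrary finite fields we obtain every length up to $q^{9/4-o(1)}$. We also construct codes of length $\Omega(q^2)$ for pair-distance $7$, of length $q^{2-o(1)}$ for pair-distance $8$, and of superlinear length for every fixed pair-distance.
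\end{abstract}

\medskip
\noindent{\it Key words\/}: MDS symbol-pair codes, projective geometry, polynomial method, Nikodym sets.

\noindent{\it Mathematics subject classifications\/}: 94B25, 94B65, 51E22.

\section{Introduction}

In a dense storage medium the reading device may be unable to isolate one symbol, and it returns overlapping pairs of adjacent symbols instead. Cassuto and Blaum \cite{CB} introduced symbol-pair codes for this situation and showed that their error-correcting capability is governed by the minimum pair-distance. Chee et al.\ \cite{CJKWY} proved that a $q$-ary code of length $n$ and pair-distance $d$ has at most $q^{n-d+2}$ codewords. A code of exactly this size is an MDS $(n,d)_q$ symbol-pair code. As in the Hamming metric, the basic question is how long such a code can be for given $d$ and $q$.

Kai et al.\ \cite{KZL} found constacyclic examples of quadratic length for $d=5,6$. Ding, Ge, Zhang, Zhang and Zhang \cite{DGZZZ} proved that a linear MDS $(n,5)_q$ symbol-pair code exists exactly when $5\le n\le q^2+q+1$. They also obtained the lengths up to $q^2+1$ for $d=6$ from ovoids, and the lengths up to about $q+2\sqrt q$ for $d\ge7$ from elliptic curves. Later constructions mostly use constacyclic or matrix-product codes. Table \ref{tab} lists some of the longest families, and fuller lists are given in \cite{HZWL,Zhao}. To our knowledge, the record for $d=6$ is $2p^2-2p$ over the prime field $\F_p$, and for fixed $d\ge7$ the known lengths over prime fields are linear in $p$.

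\begin{table}[h]
\caption{Some known MDS $(n,d)_q$ symbol-pair codes, $q=p^m$\label{tab}}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $q$ & $n$ & Reference\\\hline
$5$ & prime power & $5\le n\le q^2+q+1$ & \cite{DGZZZ}\\\hline
$6$ & $q\ge3$ & $6\le n\le q^2+1$ & \cite{KZL,DGZZZ}\\\hline
$6$ & odd prime & $p^2+p$, $2p^2-2p$ & \cite{KZZLC}\\\hline
$7,8$ & prime, $p\equiv1\pmod 5$, $p\ne41$ & $5p$ & \cite{ML1}\\\hline
$8$ & $p\ge5$, $m\ge2$ & $p(q-1)$ & \cite{Zhao}\\\hline
$10,12$ & prime, $p\equiv1\pmod 3$ & $3p$ & \cite{ML2}\\\hline
$\ge7$ & prime power & $d\le n\le q+\lfloor2\sqrt q\rfloor-3$ & \cite{DGZZZ}\\\hline
$\ge7$ & prime power & $d<n\le 2q$, $n$ even & \cite{CJKWY,LELP}\\\hline
\end{tabular}
\end{center}
\end{table}

Our main result determines the exponent of the maximum length for $d=6$ in large characteristic. Let $q=p^m$ and $\varepsilon>0$. We prove the following:
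\begin{enumerate}
\item every linear MDS $(n,6)_q$ symbol-pair code satisfies $n\le4q^{11/4}$;
\item such a code exists for all $6\le n\le q^{11/4-\varepsilon}$ if $p\ge(2m)^{C(\varepsilon)}$, in particular over all large prime fields;
\item such a code exists for all $6\le n\le q^{9/4-\varepsilon}$ if $q$ is any sufficiently large prime power;
\item for large $q$, linear MDS $(n,d)_q$ symbol-pair codes exist for $8\le n\le q^2/120$ if $d=7$, for $8\le n\le q^{2-\varepsilon}$ if $d=8$, and for $d\le n\le q^{1+1/\lfloor(d-3)/2\rfloor}/46$ if $d\ge7$ is any fixed integer.
\end{enumerate}
The starting point is that the columns of a parity check matrix for $d=6$ need not form a cap, as they do in the ovoid construction. Only the lines through two \emph{consecutive} columns must avoid the other columns. This links the problem to the induced point-line matchings studied by Hunter et al.\ \cite{HPVZ} and Pohoata \cite{Poh}, which Ihringer and Zhou \cite{IZ} have applied to locally repairable codes.

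Section \ref{sec2} contains the geometric reformulation, and Section \ref{sec3} the upper bound. The two constructions for pair-distance $6$ are given in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} treats larger pair-distances, and Section \ref{sec7} states what remains open.

\section{Preliminaries}\label{sec2}

Coordinates are indexed by $\Z_n$. The pair-weight of $c\in\F_q^n$ is
$$w_p(c)=|\{i\in\Z_n:(c_i,c_{i+1})\ne(0,0)\}|,$$
and the pair-distance of two vectors is the pair-weight of their difference. For $S\subseteq\Z_n$ put $w_p(S)=|S\cup(S-1)|$. This is monotone in $S$, and it equals $w_p(c)$ when $S$ is the support of $c$. A \emph{run} of a proper subset $S$ is a maximal set of cyclically consecutive elements of $S$. If $S$ has $t$ runs, then $w_p(S)=|S|+t$.

\begin{theorem}[Singleton bound \cite{CJKWY}]
Let $2\le d\le n$. A $q$-ary code of length $n$ and minimum pair-distance $d$ has at most $q^{n-d+2}$ codewords.
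\end{theorem}

\begin{proposition}\label{check}
Let $3\le d\le n$. A linear MDS $(n,d)_q$ symbol-pair code exists if and only if there are $h_0,\dots,h_{n-1}\in\F_q^{d-2}$ such that the vectors $h_i$, $i\in S$, are linearly independent whenever $w_p(S)\le d-1$.
\end{proposition}
\begin{proof}
Given the code, take the columns of a parity check matrix. Conversely, the code $\{c:\sum c_ih_i=0\}$ has dimension at least $n-d+2$ and pair-distance at least $d$. The Singleton bound forces equality in both.
\end{proof}

\begin{definition}
A cyclic sequence $P_0,\dots,P_{n-1}$ of distinct points of $PG(3,q)$ is an \emph{admissible polygon} if
\begin{itemize}
\item[{\rm(P1)}] no line $P_iP_{i+1}$ contains a third point of the sequence;
\item[{\rm(P2)}] no four cyclically consecutive points are coplanar.
\end{itemize}
\end{definition}

\begin{proposition}\label{polygon}
For $n\ge6$, a linear MDS $(n,6)_q$ symbol-pair code exists if and only if $PG(3,q)$ contains an admissible polygon with $n$ vertices.
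\end{proposition}
\begin{proof}
We have $w_p(S)\le5$ exactly when $S$ is contained in a set of the form $\{i,i+1,j\}$ or $\{i,i+1,i+2,i+3\}$. Now apply Proposition \ref{check}.
\end{proof}

\section{An upper bound for pair-distance 6}\label{sec3}

We first place the sides of an admissible polygon on a surface of small degree, and then bound the number of sides on each component of that surface. Both steps use the method of multiplicities \cite{DKSS}, which has been applied to Nikodym sets in \cite{LSW,BC,CY}.

Let $R=\F_q[X,Y,Z]$, let $R_D$ be the space of polynomials of degree at most $D$, and let $\mathfrak m_a$ be the ideal of a point $a\in\F_q^3$. We say that a polynomial \emph{vanishes on a line} if its restriction to the line is the zero polynomial. We need the following case of B\'ezout's theorem \cite[\S8.4]{Fulton}.

\begin{lemma}\label{bezout}
If $F,G\in R$ are nonzero and have no common factor, then they both vanish on at most $\deg F\cdot\deg G$ lines.
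\end{lemma}

\begin{lemma}\label{interp}
For every $M\ge1$, the natural map $R_{q(M+2)-3}\to\bigoplus_{a\in\F_q^3}R/\mathfrak m_a^M$ is surjective.
\end{lemma}
\begin{proof}
The map from $R$ is surjective by the Chinese remainder theorem. The space $R$ is spanned by the products
$$X^{i'}Y^{j'}Z^{k'}(X^q-X)^i(Y^q-Y)^j(Z^q-Z)^k,\qquad 0\le i',j',k'<q.$$
Those with $i+j+k\ge M$ map to zero, and the others have degree at most $q(M-1)+3(q-1)$.
\end{proof}

In the next two lemmas $q>100$, $\mathcal P$ is a subset of $\F_q^3$, and $\ell_a$ $(a\in\mathcal P)$ are distinct affine lines with $a\in\ell_a$ and $|\ell_a\cap\mathcal P|\le2$.

\begin{lemma}\label{surface}
An irreducible $F\in R$ of degree $\Delta$ vanishes on at most $2.6\,\Delta q^{3/2}$ of the lines $\ell_a$.
\end{lemma}
\begin{proof}
Suppose that $F$ vanishes on $k>2.6\,\Delta q^{3/2}$ of them. Put
$$M=\lceil2\sqrt q\rceil,\qquad D_0=(q-2)M-1,\qquad D_1=q(M+2)-3,$$
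so that $20\le M\le2.1\sqrt q$. Let $A=R/(F)$ and let $A_D$ be the image of $R_D$ in $A$. The difference $\dim A_D-\dim A_{D-1}$ is the number of monomials of degree $D$ minus the number of monomials of degree $D-\Delta$, which is at most $\Delta(D+1)$. Hence
\begin{equation}\label{codim}
\dim A_{D_1}-\dim A_{D_0}\le2\Delta q(q+M)(M+2).
\end{equation}

If $F(a)=0$, then the image of $(F)$ in $R/\mathfrak m_a^M$ is a quotient of $R/\mathfrak m_a^{M-1}$, and so
$$\dim A/\mathfrak m_a^MA\ge\binom{M+2}3-\binom{M+1}3=\binom{M+1}2.$$
This applies to at least $k$ points of $\mathcal P$. Let $U$ be the space of elements of $A_{D_1}$ lying in $\mathfrak m_a^MA$ for all $a\in\F_q^3\setminus\mathcal P$. By Lemma \ref{interp}, $U$ maps onto $\bigoplus_{a\in\mathcal P}A/\mathfrak m_a^MA$, so $\dim U\ge k\binom{M+1}2$. This exceeds the right side of (\ref{codim}), because
$$\frac{4q(q+M)(M+2)}{M(M+1)}\le\frac{4q\cdot1.21q\cdot1.05}{2\sqrt q}<2.6\,q^{3/2}.$$
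Therefore $U\cap A_{D_0}\ne0$. In other words, there is a $G\in R_{D_0}$, not divisible by $F$, with $G\in(F)+\mathfrak m_a^M$ for all $a\in\F_q^3\setminus\mathcal P$.

Restrict $G$ to one of the $k$ lines. Since $F$ vanishes on it, the restriction has at least $q-2$ zeros of multiplicity at least $M$. Its degree is less than $(q-2)M$, so it is zero. Lemma \ref{bezout} now gives $k\le\Delta D_0\le2.1\,\Delta q^{3/2}$, a contradiction.
\end{proof}

\begin{lemma}\label{affine}
We have $|\mathcal P|\le3.9\,q^{11/4}$.
\end{lemma}
\begin{proof}
Write $|\mathcal P|=\delta q^3$ and suppose that $\delta>3.9\,q^{-1/4}$. Let $M=\lceil q^{1/4}\rceil\le\frac43q^{1/4}$. Then $\delta>3/M+6/(q-2)$, and hence
$$(1-\delta)q^3\binom{M+2}3\le e^{-\delta+3/M}\frac{q^3M^3}6\le\frac{(q-2)^3M^3}6<\dim R_{(q-2)M-1}.$$
So some nonzero polynomial of degree less than $(q-2)M$ lies in $\mathfrak m_a^M$ for all $a\in\F_q^3\setminus\mathcal P$. As above, it vanishes on every line $\ell_a$, and so on each $\ell_a$ one of its irreducible factors vanishes. Summing Lemma \ref{surface} over these factors, we get $|\mathcal P|\le2.6\,q^{3/2}\cdot qM<3.5\,q^{11/4}$, a contradiction.
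\end{proof}

\begin{theorem}\label{upper}
For every prime power $q$, a linear MDS $(n,6)_q$ symbol-pair code satisfies $n\le4q^{11/4}$.
\end{theorem}
\begin{proof}
Take an admissible polygon with $n$ vertices. If $q\le100$, then $n\le q^3+q^2+q+1\le4q^{11/4}$. Let $q>100$. By averaging, some plane contains fewer than $n/q$ vertices. Take it as the plane at infinity, let $\mathcal P$ be the set of affine vertices, and assign to $P_i\in\mathcal P$ the line $P_iP_{i+1}$. By (P1), Lemma \ref{affine} applies and gives $0.99\,n\le3.9\,q^{11/4}$.
\end{proof}

\begin{remark}
Lemma {\rm\ref{affine}} also bounds the size of an induced point-line matching in $\F_q^3$. In particular, a Nikodym set in $\F_q^3$ has $q^3-O(q^{11/4})$ points. The estimate $(1-o(1))q^3$ is discussed in {\rm\cite{LSW}} and listed as open in {\rm\cite{HPVZ}}, and Chao and Yu {\rm\cite{CY}} obtain a power saving under an additional algebraic hypothesis on the lines. That subject is moving quickly, and we claim no priority for this by-product.
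\end{remark}

\section{MDS symbol-pair codes from convexity}\label{sec4}

We now show that the exponent $11/4$ is attained. Induced matchings in the plane were built in \cite{HPVZ} from tangents to translates of a parabola. Pohoata \cite{Poh} approached the optimal planar exponent $3/2$ by using a positive definite trace form in many variables, in the spirit of Behrend \cite{Behrend}. We also use a positive definite form, but we pass to $\F_q$ through an additive character and apply the form at two scales. We then replace tangents by chords and join the chords into one polygon.

Let $q=p^m$ and let $h$ be a positive integer. Put
$$M=mh,\qquad B=\lfloor p^{1/h}\rfloor,\qquad N=\left\lfloor\frac{B^{3/4}}{200M^2}\right\rfloor,$$
and assume that $N\ge30$. In particular $p\ge B>8m+5$. We also set
$$\gamma=\frac{14M}B,\qquad\theta=12\gamma\sqrt M,\qquad\eta_1=2\theta,\qquad\eta_2=3\theta^{3/2}.$$
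We write $|\cdot|$ for the Euclidean norm on $\R^M$ and $\|\cdot\|$ for the distance to the nearest integer.

Let $\Tr:\F_q\to\F_p$ be the trace, and define the homomorphism $\psi:\F_q\to\R/\Z$ by $\psi(y)=\Tr(y)/p$. Fix a basis $\beta_1=1,\beta_2,\dots,\beta_m$ of $\F_q$ over $\F_p$, with trace-dual basis $\beta_1^*,\dots,\beta_m^*$. List the elements $B^i\beta_j$ $(0\le i<h,\ 1\le j\le m)$ as $\alpha_1=1,\alpha_2,\dots,\alpha_M$, and put
$$[x]=\sum_{k=1}^Mx^{(k)}\alpha_k\in\F_q\qquad\text{for }x=(x^{(1)},\dots,x^{(M)})\in\Z^M.$$
This map is additive. It is injective on $\{0,\dots,N-1\}^M$, since $N\le B$ and $B^h\le p$.

We say that $s\in\F_q$ \emph{approximates} $\xi\in\R^M$ \emph{within} $\lambda$ if $\|\psi(s\alpha_k)-\xi^{(k)}\|\le\lambda$ for all $k$. In this case
\begin{equation}\label{linear}
\|\psi(s[u])-\langle\xi,u\rangle\|\le\lambda\sum_k|u^{(k)}|\le\lambda\sqrt M\,|u|\qquad\text{for all }u\in\Z^M.
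\end{equation}

\begin{lemma}\label{approx}
Every $\xi\in\R^M$ is approximated within $2/B$ by some $s\in\F_q$. Adding $\pm\beta_j^*$ to an element increases its error of approximation by at most $1/B$.
\end{lemma}
\begin{proof}
For $s=\sum s_j\beta_j^*$ we have $\psi(sB^i\beta_j)=s_jB^i/p$. As $B^i/p\le1/B$ for $i<h$, the second statement follows. For the first, let $\xi_{ij}\in[0,1)$ be the fractional part of the coordinate of $\xi$ belonging to $B^i\beta_j$. Put $r_j=\sum_{i=0}^{h-1}\lfloor B\xi_{ij}\rfloor B^{-i-1}$ and $s_j=\lfloor pr_j\rfloor$. Then $\|B^ir_j-\xi_{ij}\|\le1/B$ and $|B^ir_j-B^is_j/p|\le1/B$.
\end{proof}

Recall the reflected Gray code of a box of integer vectors: the first coordinate runs up and down alternately, and between two sweeps one step is made in the Gray code of the remaining coordinates. Let $\Lambda=N^M$, and let $x_0=0,x_1,\dots,x_{\Lambda-1}$ be this ordering of $\{0,\dots,N-1\}^M$. Each $v_i=x_{i+1}-x_i$ is a standard unit vector up to sign, and
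\begin{equation}\label{gray}
[v_i]=\pm1\qquad\text{whenever }N\nmid i+1.
\end{equation}
Let $E\subset\F_q^2$ consist of the $4m$ vectors $(\pm\beta_j^*,0)$ and $(0,\pm\beta_j^*)$. We first construct one path with vertices $([x_i],y_i)\in\F_q\times\F_q^2$.

\begin{lemma}\label{path}
There are $y_i=(y_{i,1},y_{i,2})$, $0\le i<\Lambda$, and $\sigma_i=(\sigma_{i,1},\sigma_{i,2})$, $0\le i<\Lambda-1$, in $\F_q^2$ with $y_{i+1}=y_i+[v_i]\sigma_i$ and with the following properties:
\begin{itemize}
\item[1.] $\|\psi(y_{i,t})-\eta_t|x_i|^2\|\le\gamma$ for $t=1,2$;
\item[2.] $\sigma_{i,t}$ approximates $\eta_t(2x_i+v_i)$ within $2\gamma$ for $t=1,2$;
\item[3.] for $i\ge1$, the vectors $\sigma_{i-1}$ and $\sigma_i$ differ in both coordinates;
\item[4.] for $i\ge2$ and $e\in E\cup\{0\}$, neither $\sigma_{i-2}+e,\sigma_{i-1},\sigma_i$ nor $\sigma_{i-2},\sigma_{i-1},\sigma_i+e$ lie on a line of $\F_q^2$.
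\end{itemize}
\end{lemma}
\begin{proof}
Start with $y_0=0$. Given $y_i$, write $\psi(y_{i,t})\equiv\eta_t|x_i|^2+\rho_t\pmod1$ with $|\rho_t|\le\gamma$, and put
$$\xi_t=\eta_t(2x_i+v_i)-\rho_tv_i.$$
Choose $s_t$ approximating $\xi_t$ within $2/B$, and let $K=8m+5$. The $K$ distinct elements $s_t+c\beta_1^*$, $0\le c<K$, all approximate $\xi_t$ within $(K+1)/B\le\gamma$. This gives a $K\times K$ grid of candidates for $\sigma_i$, each with property 2. Since
$$\eta_t|x_i|^2+\rho_t+\langle\xi_t,v_i\rangle=\eta_t|x_{i+1}|^2,$$
the first inequality in (\ref{linear}) shows that each candidate gives property 1 for $y_{i+1}$.

For $i\ge2$, property 3 at the previous step gives $\sigma_{i-2}+e\ne\sigma_{i-1}$ for all $e\in E\cup\{0\}$. Thus properties 3 and 4 only require $\sigma_i$ to avoid at most $2+2(4m+1)=K-1$ lines. A line contains at most $K$ points of the grid, so a candidate remains.
\end{proof}

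Next we take many translates of this path. Let $W$ be the set of vectors in $\F_q^2$ both of whose coordinates have trace in $\{0,1,\dots,\lfloor p/B\rfloor\}$. Then $|W|\ge q^2/B^2$. The trace of an element is its coefficient of $\beta_1^*$, so $W$ is a box with respect to the dual basis. Its Gray code is an ordering $w_0,w_1,\dots$ of $W$ with $w_{j+1}-w_j\in E$. Define the distinct points
$$V(i,j)=([x_i],\,y_i+w_j)\in\F_q^3,\qquad0\le i<\Lambda,\quad0\le j<|W|,$$
and call $i$ the \emph{level} of $V(i,j)$. A line with direction $(1,\sigma)$ is said to have \emph{slope} $\sigma\in\F_q^2$. Such a line contains at most one point of each level.

\begin{lemma}\label{secant}
Let $i<\Lambda-1$ and $e\in E\cup\{0\}$. If the line through $V(i,j)$ with slope $\sigma_i+e$ contains $V(i',j')$, then $i'\in\{i,i+1\}$.
\end{lemma}
\begin{proof}
Suppose not. Then $u=x_{i'}-x_i$ is different from $0$ and $v_i$. Put
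$$f=|x_{i'}|^2-|x_i|^2-\langle2x_i+v_i,u\rangle=|u|^2-\langle u,v_i\rangle=\tfrac12\left(|u|^2+|u-v_i|^2-1\right).$$
As $u$ and $u-v_i$ are nonzero integer vectors, $|u|^2/2\le f\le2|u|^2$.

We have $y_{i'}-y_i+w_{j'}-w_j=[u](\sigma_i+e)$. The $t$-th coordinate of $\sigma_i+e$ approximates $\eta_t(2x_i+v_i)$ within $3\gamma$. Apply $\psi$ to the $t$-th coordinate of the equation, and use Lemma \ref{path}, the definition of $W$ and (\ref{linear}). This gives
$$\|\eta_tf\|\le2\gamma+1/B+3\gamma\sqrt M\,|u|\le\theta|u|/2,\qquad t=1,2.$$
If $\eta_t|u|^2\le1/4$, then $\|\eta_tf\|=\eta_tf\ge\eta_t|u|^2/2$. Hence
\begin{equation}\label{scale}
\eta_t|u|^2\le1/4\quad\Longrightarrow\quad|u|\le\theta/\eta_t.
\end{equation}
By the choice of $N$,
$$\eta_2|u|^2\le3\theta^{3/2}MN^2\le\frac{3\cdot168^{3/2}}{200^2}M^{-3/4}<\frac14.$$
So (\ref{scale}) with $t=2$ gives $|u|^2\le1/(9\theta)$. Then $\eta_1|u|^2\le2/9$, and (\ref{scale}) with $t=1$ gives $|u|\le1/2$. This is impossible for a nonzero integer vector.
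\end{proof}

\begin{theorem}\label{lower}
With $M$, $B$ and $N\ge30$ as above, there exists a linear MDS $(n,6)_q$ symbol-pair code for every $n$ with $6\le n\le q^2N^M/(5B^2)$.
\end{theorem}
\begin{proof}
Choose $H\in\{\lfloor\Lambda/3\rfloor-1,\lfloor\Lambda/3\rfloor\}$ not divisible by $N$. Then $H-1\ge\Lambda/5\ge6$, and $[v_1],[v_{H-1}]\in\{\pm1\}$ by (\ref{gray}). Take integers $k\ge0$ and $L$ with $2k<|W|$ and $4\le L\le3H-2$, where $L>H$ if $k\ge1$. For $k=0$ consider the sequence $V(0,0),\dots,V(L,0)$. For $k\ge1$ we go up and down between the levels $1$ and $H$, passing to the next translate at each turn:
\begin{align*}
&V(0,0),V(1,0),\dots,V(H,0),\quad V(H-1,1),\dots,V(1,1),\quad V(2,2),\dots,V(H,2),\quad\dots,\\
&V(H-1,2k-1),\dots,V(1,2k-1),\quad V(2,2k),\dots,V(H,2k),\dots,V(L,2k).
\end{align*}
In both cases we have $L+1+2k(H-1)$ distinct points.

An edge between the levels $i$ and $i+1$ has slope $\sigma_i$, unless it is the first edge after a turn. In that case $i\in\{1,H-1\}$, so $[v_i]=\pm1$ and the slope is $\sigma_i+e$ with $e\in E$. By Lemma \ref{secant}, no line of an edge contains a third point of the sequence.

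Four consecutive points are coplanar exactly when the slopes of their three edges lie on a line of $\F_q^2$. If there is no turn between these edges, the slopes are $\sigma_{i-2},\sigma_{i-1},\sigma_i$ in this or the reverse order, with the first one possibly changed by an element of $E$. Then property 4 of Lemma \ref{path} applies. If there is a turn, the slopes are $\sigma_i$, $\sigma_i+e$ and one of $\sigma_{i\pm1}$, with $e\in E$. The first two span a line parallel to a coordinate axis, which misses the third by property 3.

It remains to close the polygon. The planes $X=\text{const}$ share a line $\ell_\infty$ at infinity, and we append a point $Q\in\ell_\infty$. No line of a previous edge meets $\ell_\infty$. The two new edges lie in the planes of the levels $0$ and $L$, each of which contains only one affine vertex. So (P1) holds for every choice of $Q$. There are four cyclically consecutive quadruples containing $Q$. In each of them the other three points include an edge of the sequence. Hence they span a plane not of the form $X=\text{const}$, and this plane meets $\ell_\infty$ in one point. Choosing $Q$ different from these four points gives (P2).

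The polygon has $n=L+2+2k(H-1)$ vertices. For $k=0$ we get $6\le n\le3H$, and each further value of $k$ supplies the next $2(H-1)$ integers. So we reach every $n$ up to $3H+(|W|-2)(H-1)\ge|W|\Lambda/5$. Proposition \ref{polygon} completes the proof.
\end{proof}

Together with Theorem \ref{upper}, this gives our main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that the following holds for all $q=p^m$ with $p\ge(2m)^{C(\varepsilon)}$. A linear MDS $(n,6)_q$ symbol-pair code exists if $6\le n\le q^{11/4-\varepsilon}$, and does not exist if $n>4q^{11/4}$.
\end{theorem}
\begin{proof}
Take $h=\lceil4/\varepsilon\rceil$. If $C(\varepsilon)$ is large enough, then $N\ge30$ and $(4000M^2)^h\le p^{\varepsilon/2}$. Since $N\ge p^{3/(4h)}/(800M^2)$ and $B^2\le q^{2/h}$, we have
\begin{equation}\label{count}
\frac{q^2N^M}{5B^2}\ge q^{11/4-2/h}(4000M^2)^{-mh}\ge q^{11/4-\varepsilon}.
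\end{equation}
Now apply Theorems \ref{lower} and \ref{upper}.
\end{proof}

\begin{remark}
For a large prime $q=p$, take $h=\lceil\sqrt{\log p/\log\log p}\,\rceil$ in the first inequality of {\rm(\ref{count})}. This gives all lengths up to $p^{11/4}\exp(-O(\sqrt{\log p\log\log p}))$.
\end{remark}

\section{MDS symbol-pair codes from Hermitian curves}\label{sec5}

The previous section needs large characteristic. We now give a construction that works when $m$ is large, including the case $p=2$. It lifts a planar configuration to $\F_q^3$. The configuration is similar to the local arcs of Ihringer and Zhou \cite{IZ}, who approach the same planar exponent $5/4$ in large odd characteristic. The use of polynomials of small degree comes from \cite{HPVZ,IZ}.

Let $q=p^m$, $r=\lfloor(m-1)/4\rfloor$ and $s=p^r$, and assume that $s\ge7$. Represent $\F_q$ by the polynomials in $\F_p[T]$ of degree less than $m$, so that products of degree at most $4r$ need no reduction. Fix an irreducible $g\in\F_p[T]$ of degree $2r$, and denote by $\bar x\in\F_{s^2}$ the residue of $x$ modulo $g$. For each pair $(x,y)$ with
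$$\deg x<2r,\qquad\deg y<4r,\qquad\bar y+\bar y^s=\bar x^{s+1},$$
let $\sigma$ be the polynomial of degree less than $2r$ with $\bar\sigma=\bar x^s$, and form the \emph{triple}
$$a=(x+g,\,y+\sigma g),\qquad b=(x,y),\qquad c=(x+g,\,y+\sigma g+g^2).$$
There are $s^2$ values of $x$, and $s^3$ triples for each of them. Let $\Omega\subset\F_q^2$ be the union of all the triples.

\begin{lemma}\label{triples}
The $s^5$ triples are disjoint, and each consists of three non-collinear points. The lines $ab$ and $bc$ of a triple contain no third point of $\Omega$. Every line contains at most $2s^3$ points of $\Omega$.
\end{lemma}
\begin{proof}
The degrees of the coordinates of a point show whether it is of type $a$, $b$ or $c$, and then the point determines $x$ and $y$. The line $ac$ is $X=x+g$, which misses $b$. Suppose that $(x',y')\in\Omega$ lies on $ab$ or $bc$. Then $y'-y=\sigma'(x'-x)$ with $\sigma'\in\{\sigma,\sigma+g\}$. Both sides have degree at most $4r$, so this holds in $\F_p[T]$, and hence $\bar y'-\bar y=\bar x^s(\bar x'-\bar x)$. Add this equation to its $s$-th power. Since both points reduce to points of the Hermitian curve $Y+Y^s=X^{s+1}$, we get $(\bar x'-\bar x)^{s+1}=0$. Thus $x'\in\{x,x+g\}$, as required. Finally, the first coordinate takes $2s^2$ values on $\Omega$, each at most $2s^3$ times, which gives the last statement.
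\end{proof}

\begin{theorem}\label{herm}
Let $q=p^m$ and $s=p^{\lfloor(m-1)/4\rfloor}\ge7$. Then there exists a linear MDS $(n,6)_q$ symbol-pair code for every $n$ with $6\le n\le(q-1)s^5$.
\end{theorem}
\begin{proof}
Order the triples so that those with the same $x$ are consecutive, and take the first $k$ of them, $2\le k\le s^5$. For each one form a \emph{block}, namely an initial segment of the periodic sequence $a,b,c,b,a,b,c,b,\dots$. The last block has any length in $[2,q]$, and the others have odd lengths in $[3,q]$. The total length can be any integer in $[3k-1,(q-1)k]$, so for a suitable $k$ we can make it $n$. Concatenate the blocks into a cyclic sequence $u_0,\dots,u_{n-1}$. Call an edge between two blocks a \emph{link}, and the other edges \emph{ordinary}.

No four consecutive terms are collinear. Indeed, they contain either a whole triple, or an ordinary edge and a point of another triple. A block of odd length begins and ends on its line $X=x+g$. So all but at most $s^2$ links lie on such lines, with at most $s^3$ of these on each. Consequently every point of $\Omega$ is on the lines of at most $s^3+s^2$ links.

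We choose points $P_i=(u_i,z_i)\in\F_q^3$ one at a time, treating all ends of links first. We keep the chosen points distinct, and we maintain (P1) and (P2) among them. For an ordinary edge, (P1) follows from distinctness and Lemma \ref{triples}. The following values of $z_i$ are excluded.
\begin{itemize}
\item At most $q/2$ values are taken by earlier points above $u_i$.
\item At most $s^3+s^2$ values put $P_i$ on the line of a completed link.
\item If $P_i$ completes a link, the new line must miss the other chosen points. These are all ends of links, so at most two of them lie above each point of $\Omega$. Each one above the planar line of the link excludes at most one value, giving at most $4s^3$ values.
\item The point $P_i$ completes at most four consecutive quadruples. In each, the other three points span a plane by (P1). This plane does not contain the whole line above $u_i$, since the four projections are not collinear. So at most $4$ values are excluded.
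\end{itemize}
The total is at most $q/2+6s^3<q$, because $q\ge2s^4\ge14s^3$. Hence we obtain an admissible polygon with $n$ vertices.
\end{proof}

\begin{theorem}\label{allq}
Let $0<\varepsilon<1$. For every sufficiently large prime power $q$ and every $n$ with $6\le n\le q^{9/4-\varepsilon}$, there exists a linear MDS $(n,6)_q$ symbol-pair code.
\end{theorem}
\begin{proof}
If $m\ge6/\varepsilon$, then $s\ge q^{1/4-1/m}\ge q^{1/4-\varepsilon/6}$, and Theorem \ref{herm} applies for large $q$. If $m<6/\varepsilon$, then $p$ is large and Theorem \ref{main} applies.
\end{proof}

\section{MDS symbol-pair codes with larger pair-distance}\label{sec6}

Chee et al.\ \cite{CJKWY} obtained long codes of small dimension by writing a codeword on the vertices of an Eulerian graph of large girth. We use a dual construction, in which the symbols lie on the edges.

\begin{lemma}\label{trail}
Let $3\le d\le n$, and let $a_0,\dots,a_{n-1}\in\F_q$ be such that the pairs $\{a_i,a_{i+1}\}$, $i\in\Z_n$, are the $n$ distinct edges of a simple graph. Suppose that every cycle of this graph, regarded as a set $S\subseteq\Z_n$ of edges, satisfies $w_p(S)\ge d$. Then there exists a linear MDS $(n,d)_q$ symbol-pair code.
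\end{lemma}
\begin{proof}
Put $\nu(a)=(a,a^2,\dots,a^{d-2})$ and $h_i=\nu(a_{i+1})-\nu(a_i)$. Suppose that $\sum c_ih_i=0$ with $0<w_p(c)\le d-1$. Then
$$\sum_i(c_{i-1}-c_i)\,(1,\nu(a_i))=0,$$
and at most $d-1$ of the coefficients are nonzero. Any $d-1$ distinct vectors $(1,\nu(a))$ are linearly independent, so $\sum_{i:\,a_i=a}(c_{i-1}-c_i)=0$ for every vertex $a$. Thus no vertex meets exactly one edge of the support of $c$. The support therefore contains a cycle, which gives $w_p(c)\ge d$, a contradiction. Now apply Proposition \ref{check}.
\end{proof}

For $d=8$ we use Behrend's theorem \cite{Behrend} in the manner of Ruzsa and Szemer\'edi \cite{RS}. It states that $\{1,\dots,K\}$ has a subset of size $K\exp(-O(\sqrt{\log K}))$ with no three distinct elements in arithmetic progression.

\begin{theorem}\label{seven}
Let $q\ge200$ be a prime power. There exists a linear MDS $(n,7)_q$ symbol-pair code for $8\le n\le q^2/120$, and a linear MDS $(n,8)_q$ symbol-pair code for $8\le n\le q^2\exp(-C\sqrt{\log q})$, where $C$ is an absolute constant.
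\end{theorem}
\begin{proof}
Choose a prime $N$ with $q/28<N\le q/14$, so that $N>7$. Identify $\Z_7\times\Z_N$ with a subset of $\F_q$, and call the remaining elements \emph{spare}. There are at least $7N$ of them. Let $A\subseteq\Z_N\setminus\{0\}$. For $v\in A$, the vertices $(j\bmod7,\ jv\bmod N)$, $0\le j<7N$, are distinct and form a path $\Gamma_v$. An edge from $(j,u)$ to $(j+1,u')$ can belong only to $\Gamma_{u'-u}$, so these paths are edge-disjoint.

Take nonempty initial segments of some of the paths and concatenate them cyclically, inserting seven new spare vertices after each segment. We obtain a closed trail whose length $n$ can be any integer with $8\le n\le7(N+1)|A|$.

Let $S$ be a cycle of the resulting graph. If $|S|\ge7$, then $w_p(S)\ge8$. This covers all cycles through a spare vertex. Any other cycle with $|S|<7$ has length $4$ or $6$, because each edge changes the first coordinate by $\pm1$ modulo $7$. A cycle of length $6$ is not a single run, as $\Gamma_v$ repeats no vertex, so again $w_p(S)\ge8$. The same holds for a cycle of length $4$ with four runs.

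The remaining cycles have vertices $(j-1,u-v)$, $(j,u)$, $(j+1,u+v)$, $(j,u+t)$ with $t\ne0$. Two of the edges are consecutive in $\Gamma_v$, and the other two lie in $\Gamma_{v+t}$ and $\Gamma_{v-t}$. These three paths are different, so $S$ has three runs and $w_p(S)=7$.

For $d=7$ we may therefore take $A=\Z_N\setminus\{0\}$ in Lemma \ref{trail}, and $7(N^2-1)\ge q^2/120$. For $d=8$ we take a Behrend set $A\subseteq\{1,\dots,(N-1)/2\}$. It contains no progression $v-t,v,v+t$ modulo $N$ with $t\ne0$, so the last type of cycle does not occur.
\end{proof}

For general $d$, a Gilbert--Varshamov argument already gives superlinear length. The same argument was used for locally repairable codes by Guruswami, Xing and Yuan \cite{GXY}.

\begin{theorem}\label{greedy}
Let $d\ge7$ and $u=\lfloor(d-3)/2\rfloor$, and let $q>d2^d$ be a prime power. Then there exists a linear MDS $(n,d)_q$ symbol-pair code for every $n$ with $d\le n\le q^{1+1/u}/46$.
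\end{theorem}
\begin{proof}
Choose the vectors $h_i\in\F_q^{d-2}$ of Proposition \ref{check} in order. For each $S\ni i$ with $w_p(S)\le d-1$, the vector $h_i$ must avoid the span of the earlier vectors indexed by $S$. If $S$ has $t$ runs, then $1\le t\le u+1$ and $|S|\le d-1-t$, so this span is a fraction at most $q^{-t}$ of the space. The set $S$ is determined by its sequence of run lengths beginning with the run of $i$, the place of $i$ in that run, and the starting points of the other $t-1$ runs. There are fewer than $2^d$ such sequences. So the excluded fraction is at most
$$d2^d\max_{1\le t\le u+1}n^{t-1}q^{-t}\le d2^d\max\{q^{-1},46^{-u}\}<1,$$
where we used $d2^d\le(2u+4)4^{u+2}<46^u$ for $u\ge2$.
\end{proof}

\section{Conclusion}\label{sec7}

We have shown that the longest linear MDS symbol-pair codes with pair-distance $6$ have length $q^{11/4+o(1)}$ over prime fields, and more generally over $\F_{p^m}$ with $\log m=o(\log p)$. The constructions give every length in the stated ranges. In fixed characteristic our results only place the exponent between $9/4$ and $11/4$, and we do not know its value. The upper bound is proved for linear codes only. For pair-distances $7$ and $8$ we have reached quadratic and almost quadratic length, without matching upper bounds. It would be interesting to know whether length $q^{1+c}$, with $c>0$ independent of $d$, is possible for every fixed pair-distance $d$.

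\end{document}
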